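\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb{P}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\O{{\mathcal{O}}}

\begin{document}

\title{Optimal bounds for multiplicities in Gorenstein stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every point of a Gorenstein stable surface $W$ has multiplicity at most $6K_W^2$, and at most $4K_W^2$ if $W$ is normal there. Both bounds are attained for every value of $K_W^2$. For normal surfaces we refine the bound according to the Kodaira dimension of the minimal resolution, and we show that the total degree of the elliptic singularities has two gaps of linear size. This gives an explicit answer to Koll\'ar's question on singularities of stable surfaces in the Gorenstein case.
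\end{abstract}

\maketitle

\section{Introduction}

The moduli space of surfaces of general type is compactified by the stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB88}. These are the connected projective surfaces over $\C$ with semi-log canonical singularities and ample canonical class. By Alexeev's theorem \cite{A94}, only finitely many types of singularities occur on stable surfaces with a given $K^2$. Koll\'ar has asked to make this explicit \cite[Problem 1.24.3]{K17}. For T-singularities on nonrational surfaces there are explicit bounds in \cite{RU19}, \cite{ES20}, \cite{FRU23}. In this article we treat the Gorenstein stable surfaces, normal or not.

A singular point of such a surface is a Du Val singularity, a double normal crossing, a pinch point, a simple elliptic singularity, a cusp, or a degenerate cusp \cite[Section 4]{KSB88}. The first three have multiplicity $2$. A point $x$ of one of the last three kinds has a \emph{degree} $\deg x\geq 1$. It is minus the self-intersection of the reduced exceptional curve of the minimal resolution, or of the minimal semi-resolution for a degenerate cusp. The multiplicity of $x$ is $\max(2,\deg x)$, and its embedding dimension is $\max(3,\deg x)$; see \cite{L77}, \cite{SB83}. We define the \emph{total degree} of a Gorenstein stable surface $W$ as
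$$d(W):=\sum_x \deg x,$$
where $x$ runs over the simple elliptic singularities, cusps, and degenerate cusps of $W$.

For $K_W^2=1$ these singularities are known from the classification by Franciosi, Pardini and Rollenske \cite{FPR15a}, \cite{FPR15b}. In particular, they show that elliptic singularities of normal surfaces then have degree at most $4$. Anthes \cite{An20} studies the case $K_W^2=2$, $\chi(\O_W)=4$. Liu and Rollenske \cite{LR16} bound the global invariants for arbitrary $K_W^2$. We prove the following bounds on the singularities for arbitrary $K_W^2$.

\begin{theorem}\label{main}
Let $W$ be a Gorenstein stable surface with $c$ irreducible components.
\begin{itemize}
\item[1.] We have $d(W)\leq 6K_W^2$. If equality holds, then each component of the normalization is either $\P^2$, with four general lines as conductor, or a del Pezzo surface of degree at most $2$ with Du Val singularities.
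\item[2.] We have $d(W)\leq 4K_W^2+22c$.
\item[3.] The degrees of the simple elliptic singularities and cusps of $W$ add up to at most $4K_W^2$, and equality forces $W$ to be normal.
\end{itemize}
For every value of $K_W^2$, the first bound is attained by a single degenerate cusp, and the third by a single simple elliptic singularity.
\end{theorem}

Thus the slope $6$ is only possible for surfaces with many components. For irreducible surfaces the optimal slope is $4$. We do not claim that the constant $22$ is optimal.

Suppose now that $W$ is normal. Let $X$ be its minimal resolution, and let $S$ be a minimal model of $X$. Here $d(W)=K_W^2-K_X^2$, and we can say more.

\begin{theorem}\label{normal}
Let $W$ be a normal Gorenstein stable surface with $d(W)>0$.
\begin{itemize}
\item[1.] If $\kappa(S)=-\infty$, then either
$$d(W)\in\{3K_W^2,\ 3K_W^2+1,\ 4K_W^2\} \qquad\text{or}\qquad d(W)\leq \Big\lfloor \frac{8(K_W^2+1)}{3}\Big\rfloor .$$
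\item[2.] If $\kappa(S)=0$, then $d(W)\leq 2K_W^2$.
\item[3.] If $\kappa(S)=1$, then $d(W)\leq 2K_W^2-1$.
\item[4.] If $\kappa(S)=2$, then $d(W)\leq 2(K_W^2-K_S^2)-1$.
\end{itemize}
\end{theorem}

In the first case, the values $4K_W^2$ and $3K_W^2+1$ occur for every $K_W^2$, the value $3K_W^2$ occurs for every even $K_W^2\geq 4$, and the last bound is attained for every $K_W^2\geq 2$. The bounds for $\kappa(S)=0,1$ are attained for every $K_W^2$. For $\kappa(S)=2$ we only realize equality when $K_W^2-K_S^2=1$.

We also bound the number of exceptional curves by $42K_W^2$ (Corollary \ref{finite}). So the resolution graphs belong to an explicit finite set for each $K_W^2$. We do not determine which members of that set occur, and we make no claims about smoothability. Koll\'ar's question for arbitrary index is not addressed here. In fact, Theorem \ref{main} has no analogue without a hypothesis on the index: simple elliptic singularities of all degrees occur on stable surfaces with $K_W^2<2$ (Remark \ref{nonGor}).

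The bounds are proved in Section \ref{bounding}. The central point is an identity (Lemma \ref{identity}) which expresses the total degree through an adjoint divisor $2K_X+B$. That divisor is classical in Iitaka's birational geometry of plane curves \cite{I99}, and adjunction is also the method of \cite{FPR15a}. For $\kappa(S)\geq0$ we count the blow-ups from $S$ against the exceptional curves, following Rana and Urz\'ua \cite[Section 2]{RU19}.

The examples are in Section \ref{optimal}. In Subsection \ref{glue} we glue planes to obtain the degree $6K_W^2$. In Subsections \ref{ruled} and \ref{nonruled} we obtain the normal examples from nodal curves of geometric genus one.

\section{Bounding}\label{bounding}

Let $W$ be a Gorenstein stable surface. Let $\overline W$ be a connected component of its normalization, with conductor $D$. The pair $(\overline W,D)$ is log canonical, and $K_{\overline W}+D$ is ample and Cartier, being the pull-back of $K_W$. Let $\phi\colon X\to\overline W$ be the minimal resolution, and write
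$$P:=\phi^*(K_{\overline W}+D)=K_X+B .$$
The divisor $B$ is effective because $\phi$ is minimal. It is integral because $K_{\overline W}+D$ is Cartier. Since $(X,B)$ is log canonical, $B$ is a reduced curve with at most nodes. We write $B=\Delta+Z$, where $\Delta$ is the strict transform of $D$, and $Z$ is exceptional.

The divisor $P$ is nef and big, and it has degree zero precisely on the exceptional curves of $\phi$. In particular,
\begin{equation}\label{minus}
P\cdot C\geq1\quad\text{for every $(-1)$-curve $C\subset X$.}
\end{equation}

\begin{lemma}\label{structure}
Each connected component of the exceptional locus of $\phi$ is one of the following.
\begin{itemize}
\item[1.] A configuration of $(-2)$-curves disjoint from $B$.
\item[2.] A connected component of $B$ which is an elliptic curve or a cycle of rational curves.
\item[3.] A chain of smooth rational curves in $B$, each of which meets the rest of $B$ at exactly two points. The chain meets $\Delta$ at two points.
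\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be an exceptional curve. Then $K_X\cdot C\geq0$ and $(K_X+B)\cdot C=0$. If $C\not\subset B$, we get $K_X\cdot C=B\cdot C=0$. If $C\subset B$, adjunction gives
$$2p_a(C)-2+C\cdot(B-C)=0 .$$
So either $p_a(C)=1$ and $C$ is a connected component of $B$, or $C$ is smooth rational and meets $B-C$ twice. The lemma follows.
\end{proof}

\begin{notation}\label{numbers}
We use the following notation.
\begin{itemize}
\item[1.] $v:=P^2$ and $h:=P\cdot\Delta=P\cdot B$.
\item[2.] $n$ is the number of nodes of $\Delta$, and $e$ is the topological Euler number of the normalization of $\Delta$.
\item[3.] $d:=-Z^2+n$.
\item[4.] $A:=K_X+P=2K_X+B$.
\end{itemize}
\end{notation}

The curves in case 2 of Lemma \ref{structure} lie over the simple elliptic singularities and cusps of $W$. The chains in case 3 and the nodes of $\Delta$ lie over the degenerate cusps. By blowing up the nodes of $\Delta$ we obtain, over a degenerate cusp, the normalization of its minimal semi-resolution; see \cite[Section 4]{KSB88}. The exceptional cycle pulls back to the disjoint union of the corresponding chains and new $(-1)$-curves. Hence, summing over the components of the normalization,
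\begin{equation}\label{sum}
K_W^2=\sum v,\qquad d(W)=\sum d .
\end{equation}
Each irreducible component of $\Delta$ contributes at least $1$ to $h$, and at most $2$ to $e$. So $e\leq 2h$.

\begin{lemma}\label{identity}
We have $A\cdot P=2v-h$, and
\begin{align}
\Delta\cdot Z+2n&=h+e,\label{branches}\\
K_X\cdot Z&=4v-2h-A\cdot\Delta-A^2,\label{KZ}\\
d&=4v-A^2+(e-h-n-A\cdot\Delta).\label{key}
\end{align}
\end{lemma}

\begin{proof}
The first equality follows from $A=2P-B$. Let $\Gamma$ be a component of $\Delta$, of geometric genus $g$, with $\beta$ branches through nodes of $B$. Adjunction gives $P\cdot\Gamma=2g-2+\beta$. The sum over all $\Gamma$ is \eqref{branches}.

Next, $B^2=B\cdot(P-K_X)=h-K_X\cdot B$, and so
$$A^2=4v-4h+B^2=4v-3h-K_X\cdot\Delta-K_X\cdot Z .$$
Since $K_X\cdot\Delta=A\cdot\Delta-h$, this is \eqref{KZ}. Finally, $P\cdot Z=0$ gives $d=K_X\cdot Z+\Delta\cdot Z+n$. We substitute \eqref{branches} and \eqref{KZ} to obtain \eqref{key}.
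\end{proof}

We will apply the following standard fact first to $P$, and later to $A$.

\begin{lemma}\label{adjoint}
Let $L$ be a nef and big divisor on a smooth projective surface $Y$, with $L\cdot C\geq1$ for every $(-1)$-curve $C$. If $K_Y+L$ is not nef, then one of the following holds.
\begin{itemize}
\item[1.] $Y=\P^2$, and $L$ has degree $1$ or $2$.
\item[2.] $Y$ is a $\P^1$-bundle over a curve, and $L$ has degree $1$ on the fibres.
\end{itemize}
In both cases $(K_Y+L)\cdot L=2q(Y)-2$.
\end{lemma}

\begin{proof}
By the cone theorem, there is a $K_Y$-negative extremal ray on which $K_Y+L$ is negative. By hypothesis it is not generated by a $(-1)$-curve. So it is generated by a line in $\P^2$, or by the fibre of a $\P^1$-bundle \cite[Theorem 1.28]{KM98}. Since $L$ is big, it has positive degree on that curve, and we obtain the two cases. The last formula is a direct computation.
\end{proof}

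\begin{lemma}\label{notnef}
Assume that $A$ is not nef. Then $\Delta\neq0$, $-Z^2\leq v$, and $d\leq 4v+3$. Moreover $d\leq 6v$, with equality only if $X=\P^2$ and $B$ is the union of four general lines.
\end{lemma}

\begin{proof}
By \eqref{minus} we can apply Lemma \ref{adjoint} to $P$. Say that $X=\P^2$, so that $Z=0$. Either $v=1$ and $B$ is a quartic, or $v=4$ and $B$ is a quintic. A quartic has at most $6$ nodes, with equality only for four lines. A quintic has at most $10$.

Say that $X$ is a $\P^1$-bundle over a curve of genus $q$, with fibre $F$ and $P\cdot F=1$. Then $B\cdot F=3$. There is at most one curve of negative square on $X$, and it is a section $\sigma$. So $Z=0$ or $Z=\sigma$, and thus $\Delta\neq0$. If $Z=\sigma$, then $P\cdot\sigma=0$ gives $P\equiv\sigma-(\sigma^2)F$, and $-Z^2=v$.

We have $h=2v-A\cdot P=2(v+1-q)$. By \eqref{branches}, $2n\leq h+e\leq3h$. Therefore
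$$d\leq 4v+3-3q .$$
This is less than $6v$ unless $v=1$ and $q=0$. In that case $X=\F_k$, with minimal section $\sigma$, and $P\equiv\sigma+bF$ with $b\geq k$ and $2b-k=1$. So $b=k=1$, and $\sigma$ is a $(-1)$-curve with $P\cdot\sigma=0$. This contradicts \eqref{minus}.
\end{proof}

\begin{proposition}\label{six}
Assume that $A$ is nef. Then $d\leq 6v$. If equality holds, then $P\equiv-K_X$ and $v\leq2$.
\end{proposition}

\begin{proof}
Using $A\cdot P=2v-h$, we rewrite \eqref{key} as
$$6v-d=A^2+A\cdot\Delta+A\cdot P+n+(2h-e).$$
All five terms are nonnegative. Suppose that they vanish. From $A\cdot P=A^2=0$ and the Hodge index theorem we get $A\equiv0$. So $X$ is a weak del Pezzo surface of degree $v$. Also $h=2v$, $e=4v$, and $n=0$, and then \eqref{branches} gives $\Delta\cdot Z=6v$. Thus $Z$ contains $3v$ disjoint chains. Hence $3v+1\leq\rho(X)=10-v$, and $v\leq2$.
\end{proof}

To lower the slope from $6$ to $4$, we must understand when the parenthesis in \eqref{key} is positive.

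\begin{proposition}\label{four}
Assume that $A$ is nef. Then $d\leq4v+22$.
\end{proposition}

\begin{proof}
The number $e-h-n-A\cdot\Delta$ is a sum of contributions from the connected components $\Theta$ of $\Delta$. If $\Theta$ has $k$ irreducible components, its contribution is at most $2k-k-(k-1)=1$. We call $\Theta$ \emph{special} if equality holds. In that case $\Theta$ is a tree of smooth rational curves $\Gamma$ with $P\cdot\Gamma=1$ and $A\cdot\Gamma=0$. Each such $\Gamma$ is a $(-1)$-curve, and it meets $B-\Gamma$ at three distinct points. Let $s$ be the number of special components. Then
$$d\leq4v-A^2+s,\qquad s\leq h .$$
So it is enough to prove that $s\leq A^2$ or $s\leq22$.

We will use the following remark. Let $g$ be a $\P^1$-fibration of $X$, or a birational morphism from $X$ to $\P^2$. Let $F$ be the class of a fibre, or the pull-back of a line. We claim that
\begin{equation}\label{horizontal}
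\text{if $g$ contracts all special components, then } s\leq2B\cdot F .
\end{equation}
Indeed, a $(-1)$-curve in a fibre of $g$ meets the rest of that fibre in at most two points, since the reduced fibre still has normal crossings after it is blown down. So each special $\Theta$ meets a component $C$ of $B$ with $C\cdot F\geq1$. As $\Theta$ is a connected component of $\Delta$, we have $C\subset Z$. There are at most $B\cdot F$ such curves $C$, and each meets at most two special components by Lemma \ref{structure}. This proves \eqref{horizontal}.

\medskip
\underline{Case $A\equiv0$.} Here $v=K_X^2\leq9$, and so $s\leq h=2v\leq18$.

\medskip
\underline{Case $A^2=0$, $A\not\equiv0$.} Since $A-K_X$ is nef and big, $A$ is semiample by the base point free theorem. It defines a fibration which contracts the special components. The general fibre $F$ has $A\cdot F=0$, so $K_X\cdot F=-P\cdot F<0$. Thus $F\simeq\P^1$ and $B\cdot F=4$. By \eqref{horizontal}, $s\leq8$.

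\medskip
\underline{Case $A^2>0$.} The curves orthogonal to $A$ span a negative definite lattice. So two $(-1)$-curves among them cannot meet, and the special components are disjoint $(-1)$-curves $\Gamma_1,\dots,\Gamma_s$. Put $p:=A\cdot P=2v-h$, so that $(2K_X+A)\cdot A=3A^2-2p$.

Suppose first that $3A^2\geq2p$. The divisor $P+\sum\Gamma_i$ has square $v+s$, and its intersection with $A$ is $p$. The Hodge index theorem gives
$$v+s\leq \frac{p^2}{A^2}\leq\frac{3p}{2}.$$
On the other hand $2v=p+h\geq p+s$. Together these give $s\leq2p/3\leq A^2$.

Suppose now that $3A^2<2p$. Then $2K_X+A$ is not pseudo-effective. We run a minimal model program for $K_X+\frac12A$, starting with the contraction of $\Gamma_1,\dots,\Gamma_s$. The images of $A$ remain nef, so every birational step contracts a $(-1)$-curve. The program ends with a $\P^1$-bundle or with $\P^2$. We obtain a morphism $g$ as in \eqref{horizontal} with $(2K_X+A)\cdot F<0$. Here $-K_X\cdot F$ is $2$ or $3$, and so
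$$B\cdot F=(2K_X+A)\cdot F-4K_X\cdot F\leq11 .$$
Therefore $s\leq22$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{main}]
Parts 1 and 2 follow from \eqref{sum}, Lemma \ref{notnef}, and Propositions \ref{six} and \ref{four}.

For part 3, let $d'$ be the sum of the degrees of the simple elliptic singularities and cusps lying on $\overline W$. If $A$ is not nef, then $d'\leq-Z^2\leq v$. Assume that $A$ is nef. A curve $Z_x$ as in case 2 of Lemma \ref{structure} has $-Z_x^2=K_X\cdot Z_x$, and $K_X$ is nonnegative on all exceptional curves. So \eqref{KZ} gives
$$d'\leq K_X\cdot Z\leq4v-2h .$$
If $W$ is not normal, then $h>0$ for some component, and the total inequality is strict.
\end{proof}

\begin{corollary}\label{finite}
Let $W$ be a Gorenstein stable surface. The minimal resolution of its normalization has at most $42K_W^2$ exceptional curves, and their canonical degrees add up to at most $4K_W^2$. At most $6K_W^2$ branches of $W$ pass through any point.
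\end{corollary}

\begin{proof}
The last two statements follow from \eqref{KZ}, Lemma \ref{notnef}, and Theorem \ref{main}. If $A$ is not nef, then $\rho(X)\leq2$. If $A$ is nef, then
$$K_X^2=(A-P)^2=A^2-3v+2h\geq-3v .$$
We also have $p_g(X)\leq h^0(X,P)\leq v+2$, by the nonnegativity of the $\Delta$-genus of a nef and big divisor \cite{F89}. Noether's formula gives
$$\rho(X)\leq h^{1,1}(X)=10+10p_g(X)-8q(X)-K_X^2\leq13v+30 .$$
So $\phi$ has at most $13v+29\leq42v$ exceptional curves.
\end{proof}

For the rest of this section $W$ is normal and $d>0$. Then $\Delta=0$, $v=K_W^2$, and $d=d(W)$. By Lemma \ref{notnef}, $A$ is nef. We have
\begin{equation}\label{normalnumbers}
K_X^2=v-d,\qquad A^2=4v-d,\qquad K_X\cdot A=2v-d .
\end{equation}
Theorem \ref{normal} is the union of the next two propositions.

\begin{proposition}\label{gaps}
Assume $\kappa(X)=-\infty$. Then $d\in\{3v,3v+1,4v\}$, or $3d\leq8v+8$.
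\end{proposition}

\begin{proof}
Since $d>0$, we have $X\neq\P^2$, and so $X$ has a $\P^1$-fibration. A fibre $F$ satisfies $B\cdot F=P\cdot F+2>0$. So a rational or elliptic curve dominates the base, and $q(X)\leq1$.

If $A^2=0$, then $d=4v$. Assume $A^2>0$. We successively contract $(-1)$-curves on which $A$ is trivial, for as long as possible. We reach a smooth surface $Y$, on which $A$ descends to a nef and big divisor $A_Y$ that is positive on all $(-1)$-curves. Notice that $A_Y^2=A^2$ and $K_Y\cdot A_Y=K_X\cdot A$.

If $K_Y+A_Y$ is not nef, then Lemma \ref{adjoint} and \eqref{normalnumbers} give $6v-2d=2q(X)-2$. So $d=3v+1-q(X)$, which is $3v+1$ or $3v$.

If $K_Y+A_Y$ is nef, then
$$0\leq(K_Y+A_Y)^2=K_Y^2+8v-3d .$$
Since $K_Y^2\leq9$, we obtain $3d\leq8v+8$ unless $Y=\P^2$ and $A_Y=-K_Y$. In this last case $4v-d=9$ and $2v-d=-9$. So $v=9$ and $d=27=3v$.
\end{proof}

\begin{proposition}\label{nonneg}
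Assume $\kappa(X)\geq0$, let $\pi\colon X\to S$ be the morphism to the minimal model, and put $\lambda:=\pi^*K_S\cdot B$. Then
$$d\leq2(v-K_S^2)-\lambda .$$
If $\kappa(S)\geq1$, then $\lambda\geq1$.
\end{proposition}

\begin{proof}
The morphism $\pi$ is a composition of $m=K_S^2-v+d$ blow-ups. Let $E_1,\dots,E_m$ be the total transforms of their exceptional curves. Each $E_i$ contains a $(-1)$-curve, and so $P\cdot E_i\geq1$ by \eqref{minus}. Hence
$$v=P\cdot K_X=P\cdot\pi^*K_S+\sum_{i=1}^m P\cdot E_i\geq K_S^2+\lambda+m .$$
This is the required inequality.

If $\kappa(S)=1$, then $\pi^*K_S$ is numerically a positive multiple of an elliptic fibre. So $\lambda=P\cdot\pi^*K_S>0$. If $\kappa(S)=2$ and $\lambda=0$, then $P\cdot\pi^*K_S=K_S^2$, and the Hodge index theorem gives $v\leq K_S^2$. Then $d\leq0$, a contradiction.
\end{proof}

\section{Optimal surfaces}\label{optimal}

We now realize the values announced in the introduction.

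\subsection{The non-normal case}\label{glue}

Surfaces glued from planes along four lines appear in \cite{LR16} and \cite{FPR15b}. We choose the gluing so that all nodes go to a single point.

\begin{theorem}
For every $v\geq1$ there is a Gorenstein stable surface $W$ with $K_W^2=v$ and a degenerate cusp of degree $6v$.
\end{theorem}

\begin{proof}
We take $v$ copies of $\P^2$, each with four general lines $\ell_1,\dots,\ell_4$. We write $ij$ for the node $\ell_i\cap\ell_j$. Each line contains three nodes, and any bijection between two such triples extends to a unique isomorphism of lines. We divide the $4v$ lines into pairs, and choose a bijection for each pair. This defines an involution of the normalization of the boundary which preserves the different.

By Koll\'ar's gluing theorem \cite[Theorem 5.13]{K13}, the quotient $W$ is a projective semi-log canonical surface with $K_W$ ample and $K_W^2=v$. It is Gorenstein because the involution fixes no preimage of a node \cite[Section 3]{FPR15a}.

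Consider the graph whose vertices are the $6v$ nodes, with three edges for each pair of lines, given by the chosen bijection. Every vertex has valency $2$. Each cycle of this graph becomes a degenerate cusp of $W$, whose degree is the length of the cycle. So we must make the graph connected, and then $W$ is connected too.

For $v=1$ we take
\begin{align*}
\ell_1\to\ell_2&\colon\quad 12\mapsto23,\quad 13\mapsto24,\quad 14\mapsto12,\\
\ell_3\to\ell_4&\colon\quad 13\mapsto34,\quad 34\mapsto14,\quad 23\mapsto24 .
\end{align*}
The graph is the cycle $(23,12,14,34,13,24)$.

Assume that we have a connected graph for $v$ planes. We choose a glued pair of lines $\ell,\ell'$, with edges $a_kb_k$ for $k=1,2,3$, where $a_k\in\ell$ and $b_k\in\ell'$. On a new plane we glue
$$\ell_3\to\ell_4\colon\quad 13\mapsto34,\quad 34\mapsto24,\quad 23\mapsto14 .$$
Its six nodes then form three paths
$$(12),\qquad(13,34,24),\qquad(14,23),$$
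each starting on $\ell_1$ and ending on $\ell_2$. We unglue $\ell$ from $\ell'$. We glue $\ell$ to $\ell_1$ by sending $a_k$ to the start of the $k$-th path, and $\ell_2$ to $\ell'$ by sending the end of that path to $b_k$. This subdivides three edges of the old graph. So the new graph is again connected.
\end{proof}

\subsection{Case $\kappa(S)=-\infty$}\label{ruled}

All our normal examples come from the following construction.

\begin{lemma}\label{construct}
Let $B_0$ be a nodal curve on a smooth projective surface $Y$, whose normalization is a disjoint union of $k\geq1$ elliptic curves. Assume that $A_0:=2K_Y+B_0$ is nef, and that
$$v:=\tfrac12A_0\cdot(A_0-K_Y)>0 .$$
Then the blow-up $X$ of $Y$ at the nodes of $B_0$ is the minimal resolution of a normal Gorenstein stable surface $W$ with
$$K_W^2=v,\qquad d(W)=4v-A_0^2 .$$
The surface $W$ has $k$ simple elliptic singularities, and all its other singularities are Du Val.
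\end{lemma}

\begin{proof}
Let $B$ be the strict transform of $B_0$, let $A$ be the pull-back of $A_0$, and put $P=K_X+B$. Then $2K_X+B=A$, that is, $2P=A+B$. By adjunction $P$ is trivial on the components of $B$. On any other curve both $A$ and $B$ are nonnegative. So $P$ is nef, and $P^2=\frac12P\cdot A=v>0$.

Let $C\not\subset B$ be a curve with $P\cdot C=0$. Then $B\cdot C=K_X\cdot C=0$, and $C^2<0$ by the Hodge index theorem. So $C$ is a $(-2)$-curve disjoint from $B$. By abundance for log canonical surfaces \cite{F84}, $P$ is semiample. The associated birational morphism $X\to W$ contracts exactly $B$ and these $(-2)$-curves, and $K_W$ is ample. The value of $d(W)$ is given by \eqref{normalnumbers}.
\end{proof}

\begin{theorem}
Let $(v,d)$ be one of
$$(v,\,4v)\ \text{ with } v\geq1,\qquad (v,\,3v+1)\ \text{ with } v\geq1,\qquad \big(v,\lfloor 8(v+1)/3\rfloor\big)\ \text{ with } v\geq2 .$$
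Then there is a normal rational Gorenstein stable surface $W$ with $K_W^2=v$, whose only non Du Val singularity is simple elliptic of degree $d$.
\end{theorem}

\begin{proof}
Let $Y$ be the blow-up of $\P^1\times\P^1$ at two general points. Let $F_1,F_2$ be the classes of the two rulings, and let $e_1,e_2$ be the exceptional curves. We consider a nonzero class
$$A_0=aF_1+bF_2-\sum_{i=1}^te_i,$$
where $a,b\geq0$, $0\leq t\leq2$, and $a,b\geq1$ if $t>0$. Each of the classes
$$F_1,\qquad F_2,\qquad F_1+F_2-e_i,\qquad F_1+F_2-e_1-e_2$$
is base point free, with smooth rational general member. Both $A_0$ and $-K_Y$ are sums of such classes. So $A_0$ is nef, and the ample system $|A_0-2K_Y|$ contains a connected nodal union $R$ of smooth rational curves. Its arithmetic genus is $1+\frac12(A_0-2K_Y)\cdot(A_0-K_Y)\geq1$.

Since $K_Y$ is negative on each component of $R$, we can smooth any set of nodes of $R$ while keeping the others \cite{T80}. We smooth the nodes given by a spanning tree of the dual graph, together with one more node. The result is an irreducible nodal curve $B_0\in|A_0-2K_Y|$ of geometric genus one. Lemma \ref{construct} gives a surface $W$ with
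$$v=ab+a+b-t,\qquad d=2ab+4a+4b-3t .$$
We now choose the parameters.
\begin{itemize}
\item[(A)] For $a=t=0$ we get $v=b$ and $d=4v$.
\item[(B)] For $a=1$ and $t\leq1$ we get $v=2b+1-t$ and $d=3v+1$. This covers every $v\geq1$.
\item[(C)] For $a=2$ we get $v=3b+2-t$ and $d=8b+8-3t=\lfloor8(v+1)/3\rfloor$. This covers every $v\geq2$.\qedhere
\end{itemize}
\end{proof}

For the value $d=3v$ we take $Y=C\times\P^1$, where $C$ is an elliptic curve. Let $f\colon C\to\P^1$ have degree $b\geq2$. Let $B_0$ be the union of the graph of $f$ and four curves $C\times\{p_i\}$, where the $p_i$ are distinct regular values of $f$. Then $A_0$ is the class of the graph, and $A_0^2=-K_Y\cdot A_0=2b$. Lemma \ref{construct} gives $v=2b$ and $d=6b$.

\subsection{Case $\kappa(S)\geq0$}\label{nonruled}

We apply Lemma \ref{construct} with $Y=S$ minimal.

\medskip
\textbf{(A)} $\kappa(S)=0$. Let $f\colon C\to C'$ be an isogeny of elliptic curves of degree $v$, and let $S=C\times C'$. Let $B_0$ be the union of $C\times\{0\}$ and the graph of $f$. These curves meet transversally at $v$ points. Here $A_0=B_0$ and $A_0^2=2v$. We obtain $K_W^2=v$ and $d(W)=2v$.

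\medskip
\textbf{(B)} $\kappa(S)=1$. Let $S$ be a minimal elliptic surface over an elliptic curve, with $\chi(\O_S)=1$ and a section $\sigma$. Then $K_S$ is numerically a fibre $F$, and $\sigma^2=-1$. Let $B_0$ be the union of $\sigma$ and $v-1$ smooth fibres. The class $A_0\equiv\sigma+(v+1)F$ is nef, with $A_0^2=2v+1$ and $K_S\cdot A_0=1$. We obtain $K_W^2=v$ and $d(W)=2v-1$.

\medskip
\textbf{(C)} $\kappa(S)=2$. Let $S$ be a minimal surface of general type containing an elliptic curve $B_0$ with $B_0^2=-1$. For instance, we can take the minimal resolution of a double plane branched along an octic whose only singularity is an ordinary $[3,3]$-point. Then $A_0=2K_S+B_0$ is nef, and $A_0^2=4K_S^2+3$. We obtain $K_W^2=K_S^2+1$ and $d(W)=1$.

\begin{remark}\label{nonGor}
One quotient singularity elsewhere on the surface is enough to destroy the bounds. Let $S\to\P^1$ be an elliptic surface with $\chi(\O_S)=3$, irreducible fibres, and a section $\sigma$. Then $\sigma^2=-3$, and $K_S$ is the class $F$ of a fibre. Let $F_0$ be a smooth fibre. We blow up $\sigma\cap F_0$, and then $k-1$ more times the point where the last exceptional curve meets the strict transform of $F_0$. Let $X$ be the resulting surface. We keep the same names for the strict transforms, and we call the exceptional curves $G_1,\dots,G_k$.

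Now $F_0^2=-k$, and $\sigma,G_1,\dots,G_{k-1}$ form a chain $[4,2,\dots,2]$ disjoint from $F_0$. Let $N$ be the $\mathbb{Q}$-divisor supported on this chain such that $P=K_X+F_0+N$ is trivial on it. All coefficients of $N$ lie strictly between $0$ and $1$. We have $P\cdot F_0=0$ and $P\cdot G_k=N\cdot G_k>0$. Since $F\sim F_0+\sum jG_j$, we also have
$$P\sim_{\mathbb{Q}}2F+N .$$
So $P$ is positive on all remaining curves, and $P^2=2N\cdot F$ lies strictly between $0$ and $2$. By \cite{F84}, $P$ contracts $F_0$ and the chain. For every $k\geq1$ we obtain a normal stable surface $W$ with $K_W^2<2$ and a simple elliptic singularity of degree $k$.
\end{remark}

\end{document}
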